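# Explicit two-weight conditions for multilinear positive dyadic operators, for all $0<q<\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the $L^{p_1}(\sigma_1)\times\dots\times L^{p_m}(\sigma_m)\to L^q(\omega)$ boundedness of positive dyadic summation and maximal operators by explicit potentials. The measures and coefficients are arbitrary, $1<p_i<\infty$, and $0<q<\infty$. This removes the restriction $q>1$ from the characterizations of Hänninen–Hytönen–Li and Tanaka. The linear case solves, for $p>1$, a problem of Hänninen and Verbitsky. We also answer their second problem in the negative and close the gap between their necessary and sufficient conditions for maximal operators.

## 1. Introduction

Let $\sigma_1,\dots,\sigma_m,\omega$ be locally finite Borel measures on $\mathbb R^d$. A *cube* means a cube of a fixed dyadic grid on which all these measures are positive; other cubes do not contribute. Write $\langle f\rangle_Q^\sigma=\sigma(Q)^{-1}\int_Q|f|\,d\sigma$. For $\lambda_Q\ge0$ and $0<s\le\infty$, put
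$$
T_s(f_1,\dots,f_m)=\Big\|\Big(\lambda_Q\prod_{i=1}^m\langle f_i\rangle_Q^{\sigma_i}1_Q\Big)_Q\Big\|_{\ell^s},
\qquad
\rho_Q=\big\|(\lambda_R1_R)_{R\subseteq Q}\big\|_{\ell^s}.
$$
Let $\|T_s\|$ be the norm from $\prod_iL^{p_i}(\sigma_i)$ to $L^q(\omega)$. Up to the normalization of $\lambda_Q$, the operator $T_1$ is the one studied in [HHL]. The operator $T_\infty$ is the corresponding maximal operator.

### Previously known results

**Summation operators, $q>1$.** The linear case is due to Nazarov–Treil–Volberg [NTV] and Lacey–Sawyer–Uriarte-Tuero [LSU] for $p\le q$, and was completed by Tanaka [T1] for $q<p$. Hänninen, Hytönen and Li [HHL] unified these results by sequential testing and settled the bilinear case. Tanaka [T2] treated all $m$.

**Summation operators, $q<1$.** For $m=1$, Cascante, Ortega and Verbitsky [COV] obtained a Wolff potential characterization under the extra assumption $\sup_Q\rho_Q\lesssim\inf_Q\rho_Q$ on every cube. Without it, Hänninen and Verbitsky [HV1] characterized boundedness by the existence of an auxiliary family of coefficients. They posed two problems [HV1, Problems 1.4 and 1.5]:

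1. Is there a characterization by explicit integral conditions?
2. Is their generalized Wolff condition, recalled in (1.4), sufficient for some $\gamma\in[q,1)$?

The analogue of the first problem for Hardy-type operators on the half-line was solved by Křepela [K]. I know of no explicit characterization for general measures when $m\ge2$ and $q<1$.

**Maximal operators.** Sawyer [S] settled the case $m=1$, $p\le q$. For $q<p$, the characterizations in [V] and [HHL, Section 5] must be checked over all collections of cubes or all linearizations. The same is true of the bilinear result in [HHL]. Explicit necessary conditions and explicit sufficient conditions, separated by an integrability gap, are given in [HV2].

### The main theorem

For $0<\alpha\le\beta\le\infty$ with $\alpha<\infty$, define
$$
\phi_{\alpha,\beta}(y)=\min(y^\alpha,y^\beta)\quad(\beta<\infty),\qquad \phi_{\alpha,\infty}(y)=y^\alpha1_{\{y>1\}}.
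$$

Assume first that $q\le s$. Let $n$ be the largest $k\in\{0,\dots,m\}$ with $\sum_{i\le k}1/p_i<1/q$. For $0\le k\le n$, put
$$
\frac1{q_k}=\frac1q-\sum_{i\le k}\frac1{p_i},\qquad
\frac1{s_k}=\Big(\frac1s-\sum_{i\le k}\frac1{p_i}\Big)_+,\qquad \phi_k=\phi_{q_k,s_k}.
$$
Let $Q$ be a cube or $\mathbb R^d$. Set $W_Q^0=\rho_Q$, and for $1\le k\le n$ set
$$
\begin{aligned}
N_R^k(\tau)&=\Big(\frac1{\sigma_k(R)}\int_R\phi_{k-1}\big(W_R^{k-1}/\tau\big)\,d\omega\Big)^{1/p_k},\\
W_Q^k(x)&=\Big\|\tau\,\sup\big\{N_R^k(\tau):R\subseteq Q,\ W_R^{k-1}(x)>\tau\big\}\Big\|_{L^{s_k}((0,\infty),\,d\tau/\tau)}.
\end{aligned}\tag{1.1}
$$
Here $R$ runs over cubes, $\sup\emptyset=0$, and the $L^\infty$ norm means the supremum over $\tau$. Each $W_Q^k$ vanishes outside $Q$. Define
$$
\mathfrak w=\|W^m_{\mathbb R^d}\|_{L^{q_m}(\omega)}\quad\text{if }n=m,\qquad\quad
\mathfrak w=\sup_{Q\text{ a cube}}\frac{\|W_Q^n\|_{L^{q_n}(\omega)}}{\prod_{i>n}\sigma_i(Q)^{1/p_i}}\quad\text{if }n<m.
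$$
Let $\mathfrak W$ be the maximum of $\mathfrak w$ over all orderings of the pairs $(\sigma_i,p_i)$. The number $n$ may depend on the ordering.

If $q>s$, define $\mathfrak W$ in the same way after adjoining the pair $\sigma_{m+1}=\omega$, $1/p_{m+1}=1/s-1/q$, and replacing $(m,q)$ by $(m+1,s)$.

**Theorem A.** *Let $m\ge1$, $1<p_1,\dots,p_m<\infty$, $0<q<\infty$ and $0<s\le\infty$. Then*
$$\|T_s\|\approx\mathfrak W,$$
*with constants depending only on $m$ and the exponents.*

The condition involves no auxiliary coefficients, sparse families or linearizations. For $s=1$ and $q\ge1$ it is an alternative to known criteria. The main new cases are summation operators with $q<1$, for every $m$, and maximal operators with $q<\max_ip_i$.

### Consequences

When $m=1$ and $q<p$, write $1/r=1/q-1/p$. For $s=1$ and $q\le1$, the function $(W_Q^1)^{p'}$ equals
$$
\mathcal W_Q^{\sigma,p}(x)=\int_0^\infty\sup_{\substack{R\subseteq Q\\ \rho_R(x)>\tau}}\Big(\frac1{\sigma(R)}\int_R\min\{\rho_R,\tau^{1-q}\rho_R^q\}\,d\omega\Big)^{p'-1}d\tau .\tag{1.2}
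$$
Thus Theorem A contains the following. Part (a) solves the first problem of [HV1] for $p>1$.

**Corollary B.** *Let $0<q\le1$.*

*(a) If $m=1$, then $\|T_1\|^r\approx\int(\mathcal W_{\mathbb R^d}^{\sigma,p})^{r/p'}d\omega$.*

*(b) If $m=2$ and $1/q=1/p_1+1/p_2$, then $T_1$ is bounded if and only if*
$$\int_Q(\mathcal W_Q^{\sigma_i,p_i})^{p_j/p_i'}d\omega\le C\sigma_j(Q)$$
*for all cubes $Q$ and $(i,j)=(1,2),(2,1)$.*

The next result closes the gap in [HV2].

**Corollary C.** *Let $m=1$, $s=\infty$, $p>1$ and $0<q<p$. Then*
$$
\|T_\infty\|^r\approx\int\sup_Q\lambda_Q^q\Big(\frac1{\sigma(Q)}\int_Q\rho_Q^q\,d\omega\Big)^{q/(p-q)}1_Q\,d\omega .\tag{1.3}
$$

*Proof.* The bound $\lesssim$ is [HV2, Proposition 2.1(i)]. Since $\rho_R\ge\lambda_R$ on $R$, letting $\tau\uparrow\lambda_R$ in (1.1) shows that the integrand is at most $(W^1_{\mathbb R^d})^r$. Theorem A then gives $\gtrsim$. ∎

Theorem A also applies to the fractional integrals with kernel $(\sum_i|x-y_i|)^{\theta-md}$, $0<\theta<md$. On nonnegative functions these are pointwise comparable to a sum of operators $T_1$ over finitely many shifted grids, with $\lambda_Q=|Q|^{\theta/d-m}\prod_i\sigma_i(Q)$ (cf. [HHL, Section 6]). So their two-weight bounds are characterized for all $q>0$.

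Finally, the earlier conditions do not characterize boundedness when $q<1$. For $m=s=1$, the generalized Wolff condition of [HV1] is
$$
\int\mathcal V_\gamma^{\,r/p'}d\omega<\infty,\qquad
\mathcal V_\gamma=\sum_Q\lambda_Q\Big(\frac{\omega(Q)}{\sigma(Q)}\big(\langle\rho_Q^\gamma\rangle_Q^\omega\big)^{1/\gamma}\Big)^{p'-1}1_Q .\tag{1.4}
$$
The sequential testing constant $\mathfrak T_r$ of [HHL] is the supremum of $\big\|(\sigma(F)^{-1/p}\|\rho_F\|_{L^q(\omega)})_{F\in\mathcal F}\big\|_{\ell^r}$ over $\sigma$-sparse families $\mathcal F$. Sparse means that there are disjoint sets $E(F)\subseteq F$ with $\sigma(E(F))\ge\sigma(F)/2$.

**Theorem D.** *Let $m=s=1$ and $0<q<1<p<\infty$. There is an unbounded $T_1$ satisfying (1.4) for every $\gamma\in(0,1)$. There is also a bounded $T_1$ with $\mathfrak T_r=\infty$.*

So the second problem of [HV1] has a negative answer. The endpoint $p=1$ of their first problem is not treated here.

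**Methods.** Parallel stopping cubes and the elimination of one function at a time are taken from [H, HHL, T2]. The reformulation (2.1) is used in [HV1, HV2]. In place of duality we use an inequality for adapted sequences (Lemma 1) and a greedy construction of test functions (Lemma 3). The latter is in the spirit of greedy algorithms for submodular maximization [FNW].

## 2. Reductions and notation

**Finitely many cubes.** Restrict all sums and suprema to a finite collection of cubes, and let this collection increase to the full one. The functions $\phi_k$ are nondecreasing and left-continuous, and the inequality in (1.1) is strict. By induction on $k$ and monotone convergence, the restricted potentials increase to $W_Q^k$. The operator norms converge too.

We therefore assume in Sections 2–4 that there are finitely many cubes. All the potentials are then finite simple functions.

**Families.** A *family* is a collection $a=(a_Q)$ of nonnegative numbers. Products and maxima of families are taken entrywise. A family is *increasing* if $a_R\ge a_Q$ whenever $R\subseteq Q$. Let $\chi^R$ be the increasing family equal to $1$ on the subcubes of $R$, including $R$, and $0$ elsewhere. Put
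$$S(a)=\|(a_Q1_Q)_Q\|_{\ell^s},\qquad |a|_i=\big\|\sup_Qa_Q1_Q\big\|_{L^{p_i}(\sigma_i)}.$$
Let $A$ be the best constant in
$$\|S(\lambda a_1\cdots a_m)\|_{L^q(\omega)}\le A\prod_i|a_i|_i.\tag{2.1}$$
Taking $f_i=\sup_Qa_{i,Q}1_Q$ gives $A\le\|T_s\|$. Taking $a_{i,Q}=\langle f_i\rangle_Q^{\sigma_i}$ and using the dyadic maximal theorem gives $\|T_s\|\lesssim A$.

We will prove that
$$A\approx\mathfrak W\qquad\text{for } q\le s\text{ and all }p_i\in(0,\infty).\tag{2.2}$$
This also covers $q>s$. Indeed, with $\sigma_{m+1}=\omega$ and $1/p_{m+1}=1/s-1/q$, every family $\mu$ satisfies
$$\|S(\mu)\|_{L^q(\omega)}\approx\sup\big\{\|S(\mu a)\|_{L^s(\omega)}:|a|_{m+1}\le1\big\}.$$
Here $\gtrsim$ is Hölder's inequality. For $\lesssim$, choose $g\ge0$ of norm one in $L^{(q/s)'}(\omega)$ that norms $S(\mu)^s$, take $a_Q=(\langle g\rangle_Q^\omega)^{1/s}$, and apply the maximal theorem.

**Notation for one step.** When $1\le k\le n$ is fixed, we abbreviate
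$$\alpha=q_{k-1},\quad\beta=s_{k-1},\quad p=p_k,\quad r=q_k,\quad t=s_k,\quad\sigma=\sigma_k,\quad\phi=\phi_{k-1},\quad N_R=N_R^k.$$
Then $1-\alpha/p=\alpha/r$ and $1/t=(1/\beta-1/p)_+$. We use two monotonicity facts. First,
$$\phi_{\alpha,\beta}(y)/y^\alpha\text{ is nondecreasing and equals }1\text{ for }y>1.\tag{2.3}$$
Second, suppose $t<\infty$. Then $\beta<\infty$, $1-\beta/p=\beta/t$, and $\phi(y)/y^\beta$ is nonincreasing. Hence
$$\tau\mapsto\tau^{-\beta/t}\cdot\tau N_R(\tau)\text{ is nondecreasing.}\tag{2.4}$$
Lebesgue norms in $x$ are with respect to $\omega$ unless indicated otherwise.

## 3. Sufficiency

Fix $1\le k\le n$ for the next two lemmas. For a nonnegative simple function $g$ supported in a cube, define
$$\nu_g(x)=\int\phi\Big(\frac{2g(y)}{g(x)}\Big)d\omega(y),\qquad g^*(x)=g(x)\,\nu_g(x)^{1/p}$$
where $g(x)>0$, and $g^*(x)=0$ elsewhere. Note that $(cg)^*=cg^*$ for $c\ge0$, and that $g^*(x)$ depends on $x$ only through $g(x)$.

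**Lemma 1.** *Let $\mathcal F$ be a collection of cubes. For $F\in\mathcal F$, let $g_F\ge0$ be simple, supported in $F$, and constant on each $F'\in\mathcal F$ with $F'\subsetneq F$. Then, for all $b_F\ge0$,*
$$\|(b_Fg_F)_F\|_{L^\alpha(\ell^\beta)}\lesssim\|b\|_{\ell^p}\,\|(g_F^*)_F\|_{L^r(\ell^t)}.$$

*Proof.* We may assume that all $b_F>0$. Put $h_F=b_Fg_F$, $v=\|(h_F)\|_{\ell^\beta}$, $w=\|(g_F^*)\|_{\ell^t}$ and $\nu_F=\nu_{g_F}=\nu_{h_F}$. It suffices to prove
$$\int v^\alpha d\omega\lesssim\sum_Fb_F^p+\int w^rd\omega,\tag{3.1}$$
since the lemma follows on replacing $b$ by $\kappa b$ and optimizing in $\kappa>0$.

On $F$, the function $\ell_F=\|(h_{F'})_{F'\supsetneq F}\|_{\ell^\beta}$ is constant. Define, on $F$,
$$v_F=\|(\ell_F,h_F)\|_{\ell^\beta},\qquad\Delta_F=v_F^\alpha-\ell_F^\alpha,\qquad
e_F=\begin{cases}v_F^{\alpha-\beta}h_F^\beta,&\beta<\infty,\\ h_F^\alpha1_{\{h_F>\ell_F\}},&\beta=\infty,\end{cases}$$
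with $e_F=0$ where $h_F=0$. Since $\alpha\le\beta$, we have $\Delta_F\le e_F\le v^\alpha$. By telescoping, $\sum_{F\ni x}\Delta_F(x)=v(x)^\alpha$.

Let $B_F=\{x\in F:e_F(x)>0,\ e_F(x)\nu_F(x)\le b_F^p\}$. We claim that
$$\int_{B_F}e_F\,d\omega\lesssim b_F^p.\tag{3.2}$$
Split $B_F$ into two parts, and choose a point $x$ in each nonempty part as follows.

- On $B_F\cap\{h_F\le\ell_F\}$, which is empty if $\beta=\infty$, we have $e_F\approx\ell_F^{\alpha-\beta}h_F^\beta$. Choose $x$ maximizing $h_F$ on this part.
- On $B_F\cap\{h_F>\ell_F\}$ we have $e_F\approx h_F^\alpha$. Choose $x$ minimizing $h_F$ on this part.

In both cases $e_F(y)\lesssim e_F(x)\phi(2h_F(y)/h_F(x))$ for every $y$ in that part. The integral of $e_F$ over the part is therefore $\lesssim e_F(x)\nu_F(x)\le b_F^p$. This proves (3.2).

Now fix $x$ with $\sum_Fe_F(x)1_{B_F}(x)<v(x)^\alpha/3$, and evaluate all functions at $x$. The cubes $F\ni x$ with $v_F^\alpha<v^\alpha/3$ form the top part of the chain of cubes containing $x$, so their $\Delta_F$ sum to less than $v^\alpha/3$. Let $\mathcal E$ consist of the cubes $F\ni x$ with $e_F>0$, $x\notin B_F$ and $v_F^\alpha\ge v^\alpha/3$. With $\eta_F=e_F/v^\alpha\le1$, it follows that $\sum_{F\in\mathcal E}\eta_F\ge1/3$.

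For $F\in\mathcal E$ we have $h_F=v_F(e_F/v_F^\alpha)^{1/\beta}\gtrsim v\,\eta_F^{1/\beta}$. Since $x\notin B_F$,
$$g_F^*\ge h_Fe_F^{-1/p}\gtrsim v^{1-\alpha/p}\eta_F^{1/\beta-1/p}\ge v^{\alpha/r}\eta_F^{1/t}.$$
Taking the $\ell^t$ norm over $\mathcal E$ gives $w\gtrsim v^{\alpha/r}$.

Thus $v^\alpha\lesssim\sum_Fe_F1_{B_F}+w^r$ everywhere, and (3.1) follows from (3.2). ∎

**Lemma 2.** *Let $g_F\ge0$ be simple and supported in $F$. Suppose that $\|(g_F)_{F\subseteq R}\|_{\ell^\beta}\le W_R^{k-1}$ for all cubes $R$. Then, for $Q$ a cube or $\mathbb R^d$,*
$$\|(\sigma(F)^{-1/p}g_F^*)_{F\subseteq Q}\|_{\ell^t}\lesssim W_Q^k.$$

*Proof.* Fix $x$. Let $F_1\subsetneq F_2\subsetneq\cdots$ be the cubes $F\subseteq Q$ with $g_F(x)>0$, and put $\eta_j=g_{F_j}(x)/2$. Since $g_F\le W_F^{k-1}$,
$$\sigma(F_j)^{-1/p}g_{F_j}^*(x)\le2\eta_jN_{F_j}(\eta_j),\qquad\eta_j<W_{F_j}^{k-1}(x).$$
This settles the case $t=\infty$.

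If $t<\infty$, put $\tau_0=0$ and $\tau_j^\beta=\sum_{i\le j}(2\eta_i)^\beta$. Then $\tau_j\le W_{F_j}^{k-1}(x)$. By (2.4),
$$\int_{\max(\tau_{j-1},\eta_j)}^{\tau_j}(\tau N_{F_j}(\tau))^t\frac{d\tau}\tau
\ge(\eta_jN_{F_j}(\eta_j))^t\,\frac{\tau_j^\beta-\tau_{j-1}^\beta-\eta_j^\beta}{\beta\eta_j^\beta}
=\frac{2^\beta-1}\beta(\eta_jN_{F_j}(\eta_j))^t.$$
The intervals of integration are disjoint, so the left sides sum to at most $W_Q^k(x)^t$. ∎

**Proof that $A\lesssim\mathfrak W$.** Let $|a_i|_i\le1$. Replace $a_{i,Q}$ by $\max_{R\supseteq Q}a_{i,R}$ and round up to a power of $2$. We may then assume that each $a_i$ is increasing, takes values in $\{0\}\cup2^{\mathbb Z}$, and has $|a_i|_i\le2$.

Let $\pi_iQ$ be the largest cube $F\supseteq Q$ with $a_{i,F}=a_{i,Q}$. Distinct nested cubes in the range of $\pi_i$ carry distinct values of $a_i$. Summing a geometric series pointwise gives
$$\sum_{F\in\operatorname{ran}\pi_i}a_{i,F}^{p_i}\sigma_i(F)\lesssim1.\tag{3.3}$$

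The cubes $\pi_1Q,\dots,\pi_mQ$ are nested. Split the cubes $Q$ into at most $m!$ classes according to the order of inclusion. By symmetry it suffices to treat a class $\mathcal C$ on which $\pi_1Q\subseteq\dots\subseteq\pi_mQ$, and to show that
$$I:=\|S(1_{\mathcal C}\lambda a_1\cdots a_m)\|_{L^q}\lesssim\mathfrak w.$$
Put $\pi_0Q=Q$ and $\mathcal G_k=\pi_k(\mathcal C)$. For $Q\in\mathcal C$ and $j\le i$, the inclusions $Q\subseteq\pi_jQ\subseteq\pi_iQ$ give
$$a_{i,\pi_jQ}=a_{i,Q},\qquad\pi_i\pi_jQ=\pi_iQ.\tag{3.4}$$

For $k=0,\dots,n$ we construct functions $h_G^k\ge0$, supported in $G\in\mathcal G_k$, with these properties:

- **(a)** $\|(h_G^k)_{G\subseteq R}\|_{\ell^{s_k}}\le W_R^k$, for $R$ a cube or $\mathbb R^d$.
- **(b)** $h_G^k(x)$ depends only on which cubes $Q\in\mathcal C$ with $\pi_kQ=G$ contain $x$.
- **(c)** $I\lesssim\|(h_G^k\prod_{i>k}a_{i,G})_G\|_{L^{q_k}(\ell^{s_k})}$.

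For $k=0$ take $h_Q^0=\lambda_Q1_Q$. Suppose the construction is done for $k-1$, where $k\le m$. For $F\in\mathcal G_k$ put
$$g_F=\|(h_G^{k-1})_{G\in\mathcal G_{k-1},\ \pi_kG=F}\|_{\ell^{s_{k-1}}}.$$
By (a), (c) and (3.4),
$$\|(g_F)_{F\subseteq R}\|_{\ell^{s_{k-1}}}\le W_R^{k-1},\qquad
I\lesssim\Big\|\Big(g_F\prod_{i\ge k}a_{i,F}\Big)_F\Big\|_{L^{q_{k-1}}(\ell^{s_{k-1}})}.\tag{3.5}$$
By (b), $g_F(x)$ depends only on which cubes $Q\in\mathcal C$ with $\pi_kQ=F$ contain $x$. If $F'\in\mathcal G_k$ and $F'\subsetneq F$, then no such $Q$ lies in $F'$, because $a_{k,F'}>a_{k,F}$. Hence $g_F$ is constant on $F'$.

If $k\le n$, apply Lemma 1 to the functions $\sigma_k(F)^{-1/p_k}g_F\prod_{i>k}a_{i,F}$ and the numbers $b_F=a_{k,F}\sigma_k(F)^{1/p_k}$. By (3.3) this gives (c) for $h_F^k=c\,\sigma_k(F)^{-1/p_k}g_F^*$. Lemma 2 gives (a) if the constant $c>0$ is small enough, and (b) is inherited from $g_F$. This completes the construction.

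If $n=m$, then (a) and (c) with $k=m$ give $I\lesssim\mathfrak w$.

If $n<m$, use (3.5) with $k=n+1$. Since $q_n\le s_n$,
$$I^{q_n}\lesssim\sum_{F\in\mathcal G_{n+1}}\|g_F\|_{L^{q_n}}^{q_n}\prod_{i>n}a_{i,F}^{q_n}
\le\mathfrak w^{q_n}\sum_{F\in\mathcal G_{n+1}}\prod_{i>n}\big(a_{i,F}\sigma_i(F)^{1/p_i}\big)^{q_n}\lesssim\mathfrak w^{q_n}.$$
In the last step, for $i>n+1$ we used $a_{i,F}\sigma_i(F)^{1/p_i}\le2$. For $i=n+1$ we used (3.3) and $p_{n+1}\le q_n$, which holds by the maximality of $n$. ∎

## 4. Necessity

It suffices to show $\mathfrak w\lesssim A$ for the given ordering. We prove a stronger statement, which measures how much the operator can add to a constant background $\ell>0$.

### The gain functional

Write $\ell\oplus y=\|(\ell,y)\|_{\ell^s}$ and $\psi_\ell(y)=(\ell\oplus y)^q-\ell^q$. Since $q\le s$, the function $z\mapsto(z\oplus1)^q-z^q$ is nonincreasing. Hence
$$\psi_\ell(y)\le y^q,\qquad\psi_\ell(Ky)\ge K^q\psi_\ell(y)\quad(K\ge1).\tag{4.1}$$
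For $0\le k\le n$ and a family $\mu$, define
$$\Gamma_k(\mu,\ell)=\sup_{a_1,\dots,a_k}\Big\{\int\psi_\ell\big(S(\mu a_1\cdots a_k)\big)\,d\omega-\sum_{i\le k}|a_i|_i^{p_i}\Big\}.$$
This is nonnegative and nondecreasing in $\mu$. The substitution $a_i\mapsto\ell^{q/p_i}a_i$ gives
$$\Gamma_k(\mu,\ell)=\ell^q\,\Gamma_k(\ell^{-q/q_k}\mu,1).\tag{4.2}$$

Let $A_k(\mu)<\infty$ be the best constant in (2.1) with $(\lambda,m)$ replaced by $(\mu,k)$. Put $X=\sum_{i\le k}|a_i|_i^{p_i}$. By (4.1) and Young's inequality, the integral defining $\Gamma_k$ is at most $A_k(\mu)^qX^{1-q/q_k}\le A_k(\mu)^{q_k}+X$. Therefore
$$\Gamma_k(\mu,\ell)\le A_k(\mu)^{q_k}.\tag{4.3}$$

**Lemma 3.** *Let $1\le k\le n$ and let $\mu$ be a family. There are an increasing family $a$, numbers $\ell_R\ge1$, and a function $u\ge1$ with $u\ge\ell_R$ on each cube $R$, such that*
$$\Gamma_{k-1}(b\mu\chi^R,\ell_R)\le b^{p_k}\sigma_k(R)\quad\text{for all }R\text{ and all }b>2a_R,\tag{4.4}$$
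$$|a|_k^{p_k}+\int(u^q-1)\,d\omega\le\Gamma_k(K\mu,1).\tag{4.5}$$
*The constant $K\ge1$ depends only on $q$.*

*Proof.* We modify families $a_1,\dots,a_k$, all initially zero, and keep track of
$$u=1\oplus S(\mu a_1\cdots a_k),\qquad E=\int(u^q-1)\,d\omega,\qquad X=\sum_{i\le k}|a_i|_i^{p_i}.$$
Visit each cube once, after all its ancestors. The visit to $R$ will change only entries indexed by subcubes of $R$, and will leave $a_k$ constant on those subcubes.

When we arrive at $R$, the family $a_k$ therefore has a constant value $\kappa$ on the subcubes of $R$. Moreover, the number
$$\ell_R=1\oplus\|(\mu_Qa_{1,Q}\cdots a_{k,Q})_{Q\supsetneq R}\|_{\ell^s}$$
has already reached its final value. Consider the set
$$B=\{b>2\kappa:\Gamma_{k-1}(b\mu\chi^R,\ell_R)>b^{p_k}\sigma_k(R)\}.$$
It is bounded, by (4.3) and $q_{k-1}<p_k$.

If $B$ is empty, do nothing. Otherwise choose $b\in B$ with $2b>\sup B$, and put $a_k'=b\chi^R$. By the definition of $B$, there are families $a_1',\dots,a_{k-1}'$, supported on the subcubes of $R$, with
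$$\int\psi_{\ell_R}\big(S(\mu a_1'\cdots a_k')\big)\,d\omega>D:=\sum_{i\le k}|a_i'|_i^{p_i}.$$
Replace each $a_i$ by $\max(a_i,a_i')$. This increases $X$ by at most $D$.

Let $G$ and $G'$ be the values of $\int\psi_{\ell_R}(S(\chi^R\mu a_1\cdots a_k))\,d\omega$ before and after the replacement. Then $E$ increases by $G'-G$. We have $G'\ge D$. We also have $G'\ge2^qG$ by (4.1), because $a_k$ has at least doubled on every subcube of $R$. Thus $G'-G\ge(1-2^{-q})D$.

At the end of the process, $X\le C_qE$ with $C_q=(1-2^{-q})^{-1}$. Take $a=a_k$, which is a maximum of increasing families. Its entry at $R$ does not change after the visit to $R$, so (4.4) holds. With $K^q=1+2C_q$, (4.1) gives
$$\Gamma_k(K\mu,1)\ge K^qE-X\ge E+X,$$
which is (4.5). ∎

### Bounding the potentials

For an increasing family $c$, define a function $[c]_k$ as follows. If $s_k=\infty$, let $[c]_k(x)=\max_Rc_RW_R^k(x)$. If $s_k<\infty$, let $[c]_k(x)^{s_k}$ be the area of the union of the rectangles $(0,c_R^{s_k})\times(0,W_R^k(x)^{s_k})$. By Fubini's theorem,
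$$
\begin{aligned}
[c]_k(x)^{s_k}&=s_k\int_0^\infty\big(y\sup\{W_R^k(x):c_R>y\}\big)^{s_k}\frac{dy}y\\
&=s_k\int_0^\infty\big(\tau\sup\{c_R:W_R^k(x)>\tau\}\big)^{s_k}\frac{d\tau}\tau.
\end{aligned}\tag{4.6}
$$
In all cases $[c]_k$ is homogeneous of degree one in $c$, and $[c]_k\ge c_RW_R^k$ for every $R$.

**Proposition 4.** *For $0\le k\le n$ there is $\varepsilon_k>0$, depending only on the exponents, such that for every increasing family $c$ and every $L>0$,*
$$L^{q_k}\int\phi_k\big(\varepsilon_k[c]_k/L\big)\,d\omega\le\Gamma_k(\lambda c,L^{q_k/q}).\tag{4.7}$$

*Proof.* By (4.2) and homogeneity, it suffices at each stage to treat $L=1$.

Let $k=0$. For $s<\infty$, the successive increments of $\rho_R(x)^s$ along the chain of cubes containing $x$ are the numbers $\lambda_R^s$. Since $c$ is increasing, this gives $[c]_0=S(\lambda c)$. The same identity is immediate for $s=\infty$. Also $\phi_0(y/2)\lesssim\psi_1(y)$, so (2.3) gives $\phi_0(\varepsilon_0y)\le\psi_1(y)$ for small $\varepsilon_0$. This proves the case $k=0$.

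Assume (4.7) for $k-1$, with $\varepsilon=\varepsilon_{k-1}\le1/4$. We use the one-step notation of Section 2. Apply Lemma 3 to $\mu=\lambda c$, obtaining $a$, $\ell_R$ and $u$.

*Step 1: a bound for $N_R$.* Let $b>2a_R$. Apply the induction hypothesis to the increasing family $bc\chi^R$, and then use (4.4). For $L=\ell_R^{q/\alpha}$ this gives
$$L^\alpha\int\phi\big(\varepsilon bc_RW_R^{k-1}/L\big)\,d\omega\le b^p\sigma(R).$$
By (2.3) the left side is nonincreasing in $L$, so the inequality holds for all $L\ge\ell_R^{q/\alpha}$. Choosing $b=L/(\varepsilon c_R\tau)$ when $c_R>0$, we get
$$c_R\tau N_R(\tau)\le\varepsilon^{-1}L^{\alpha/r}\qquad\text{whenever }L\ge\ell_R^{q/\alpha}\text{ and }a_Rc_R\tau\le L.\tag{4.8}$$
If $t<\infty$, use (2.4) to compare $\tau$ with $\tau'=L/(a_Rc_R)\ge\tau$, letting $\tau'\to\infty$ if $a_Rc_R=0$. Under the same conditions as in (4.8), this gives
$$c_R\tau N_R(\tau)\le\varepsilon^{-1}L^{\alpha/r}(a_Rc_R\tau/L)^{\beta/t}.\tag{4.9}$$

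*Step 2: a pointwise bound for $[c]_k$.* Fix $x$ and put
$$z=[ac]_{k-1}(x),\qquad L=\max\{z,u(x)^{q/\alpha}\}\ge1.$$
If $W_R^{k-1}(x)>\tau$, then $x\in R$ and $a_Rc_R\tau\le z$, so the conditions in (4.8) hold. We claim that
$$[c]_k(x)\lesssim L^{\alpha/r}\quad(t=\infty),\qquad\quad[c]_k(x)\lesssim L^{\alpha/r}(z/L)^{\beta/t}\quad(t<\infty).\tag{4.10}$$
For $t=\infty$ this follows from (1.1) and (4.8), because $c_Q\le c_R$ when $R\subseteq Q$.

For $t<\infty$, the same monotonicity and the first formula in (4.6) give
$$[c]_k(x)^t\le t\int_0^\infty\!\!\int_0^\infty\sup\big\{y\tau N_R(\tau):c_R>y,\ W_R^{k-1}(x)>\tau\big\}^t\,\frac{dy}y\frac{d\tau}\tau.$$
For $R$ in this supremum, multiply (4.9) by $y/c_R\le(y/c_R)^{\beta/t}$ to obtain
$$y\tau N_R(\tau)\lesssim L^{\alpha/r}(a_Ry\tau/L)^{\beta/t}.$$
Let $R_\tau$ be the smallest cube with $W_R^{k-1}(x)>\tau$; values of $\tau$ with no such cube contribute nothing. Then $a_R\le a_{R_\tau}$ and $y<c_{R_\tau}$. Integrating in $y$ and using the second formula in (4.6),
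$$[c]_k(x)^t\lesssim L^{\alpha t/r-\beta}\int(a_{R_\tau}c_{R_\tau}\tau)^\beta\frac{d\tau}\tau=\beta^{-1}L^{\alpha t/r-\beta}z^\beta.$$
This proves (4.10).

*Step 3: integration.* By (4.10) there is a constant $\delta>0$ such that $\delta[c]_k(x)\le1$ whenever $L\le2$. We claim that
$$\phi_k(\delta[c]_k(x))\lesssim\phi(z)+u(x)^q-1.\tag{4.11}$$

- Suppose $L>2$. The left side is $\lesssim L^\alpha$. Either $L^\alpha=z^\alpha=\phi(z)$, or $L^\alpha=u(x)^q\lesssim u(x)^q-1$.
- Suppose $L\le2$. If $t=\infty$, the left side vanishes. If $t<\infty$, it equals $(\delta[c]_k(x))^t\lesssim z^\beta\lesssim\phi(z)$, since $z\le2$.

This proves (4.11). By the induction hypothesis and the definition of $\Gamma_k$,
$$\int\phi([ac]_{k-1})\,d\omega\le\Gamma_{k-1}(\lambda ac/\varepsilon,1)\le\Gamma_k(\lambda c/\varepsilon,1)+|a|_k^p.$$
Integrate (4.11) and use (4.5). With $K'=\max(K,1/\varepsilon)$, we obtain
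$$\int\phi_k(\delta[c]_k)\,d\omega\le C\,\Gamma_k(K'\lambda c,1).$$
Replace $c$ by $c/K'$, and absorb $C$ using $\phi_k(\eta y)\le\eta^r\phi_k(y)$ for $\eta\le1$. This proves (4.7). ∎

**Proof that $\mathfrak w\lesssim A$.** Let $L\to0$ in (4.7) with $k=n$. By (2.3), monotone convergence and (4.3),
$$\|[c]_n\|_{L^{q_n}}\lesssim A_n(\lambda c).$$
If $n=m$, take $c\equiv1$. Then $[c]_m=\max_RW_R^m=W_{\mathbb R^d}^m$, so $\mathfrak w\lesssim A$.

If $n<m$, take $c=\chi^Q$, so that $[c]_n\ge W_Q^n$. Choosing $a_i=\chi^Q$ for $i>n$ in (2.1) gives
$$A_n(\lambda\chi^Q)\le A\prod_{i>n}\sigma_i(Q)^{1/p_i}.$$
Again $\mathfrak w\lesssim A$. This proves (2.2) and Theorem A. ∎

## 5. Proof of Theorem D

Here $T=T_1$, $\omega$ is Lebesgue measure on $\mathbb R$, and $1/r=1/q-1/p>1/p'$.

**A finite block.** Fix an integer $J\ge2$, and put $M=2^{J-1}$ and $\delta=1/(2J)$. For a dyadic interval $F$, let $x_F$ be its left endpoint, and let $F^j$ be its leftmost dyadic subinterval of length $2^{-j}|F|$.

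Let $\mathcal F_0=\{[0,1)\}$. Form $\mathcal F_{k+1}$ by cutting each $F\in\mathcal F_k$ into $2^J$ equal intervals and discarding $F^J$. Put $\mathcal F=\bigcup_{k<M}\mathcal F_k$. For $k<M$,
$$\sum_{F\in\mathcal F_k}|F|=(1-2^{-J})^k\in[1/2,1].$$
For $F\in\mathcal F_k$ with $k<M$, give $\sigma$ an atom of mass $\delta^{kp}|F|$ at $x_F$, and put
$$\lambda_{F^j}=\delta^k2^j\qquad(0\le j<J).$$
There is no other mass, and all other coefficients vanish.

The interval $F^j$ contains $x_F$ and otherwise only atoms of later generations. Hence
$$\delta^{kp}|F|\le\sigma(F^j)\le2\delta^{kp}|F|.\tag{5.1}$$
In particular, $\mathcal F$ is $\sigma$-sparse with $E(F)=\{x_F\}$.

Put $g_F=\sum_{j<J}2^j1_{F^j}$ and $G=\sum_{F\in\mathcal F}g_F$. Then $\int g_F=J|F|$, so $MJ/2\le\int G\le MJ$. The function $g_F$ is at most $2^J$ and is constant on intervals of later generations. Expanding the square gives
$$\int G^2\le(2^J+2MJ)\int G\le6\Big(\int G\Big)^2.$$
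Interpolating $L^1$ between $L^q$ and $L^2$ now gives $\|G\|_{L^q}\gtrsim MJ$.

**The operator norm.** Let $f(x_F)=\delta^{-k}$ for $F\in\mathcal F_k$. Then $\|f\|_{L^p(\sigma)}^p\le M$ and $Tf\ge G$. So $\|T\|\gtrsim M^{1/p'}J$.

Conversely, for any $f\ge0$ we have $\|Tf\|_{L^q}\le\|Tf\|_{L^1}=\int fH\,d\sigma$, where $H=\sum_Q\lambda_Q|Q|\sigma(Q)^{-1}1_Q$. For $F\in\mathcal F_k$, (5.1) gives
$$H(x_F)\le J\sum_{l\le k}\delta^{l(1-p)}\lesssim J\delta^{k(1-p)}.$$
Thus $\|H\|_{L^{p'}(\sigma)}\lesssim M^{1/p'}J$, and
$$\|T\|\approx M^{1/p'}J.\tag{5.2}$$

**The generalized Wolff potential.** Let $Q=F^j$ with $F\in\mathcal F_k$ and $j<J$, and let $0<\gamma<1$. Generation $k$ contributes $\delta^k\sum_{j\le i<J}2^i1_{F^i}$ to $\rho_Q$. The $L^\gamma$ mean of this function on $Q$ is at most
$$\delta^k\Big(\sum_{i\ge j}2^{i\gamma}2^{j-i}\Big)^{1/\gamma}\lesssim_\gamma\delta^k2^j.$$
The later generations contribute a function whose mean on $Q$ is at most $J\sum_{l>k}\delta^l\le\delta^k$. Hence $(\langle\rho_Q^\gamma\rangle_Q^\omega)^{1/\gamma}\lesssim_\gamma\delta^k2^j$.

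By (5.1), the term of $\mathcal V_\gamma$ indexed by $Q$ is then $\lesssim_\gamma2^j1_Q$. So $\mathcal V_\gamma\lesssim_\gamma G$. Since $r<p'$,
$$\|\mathcal V_\gamma^{1/p'}\|_{L^r}\lesssim_\gamma(MJ)^{1/p'}\approx J^{-1/p}\|T\|.\tag{5.3}$$

**Sequential testing.** For $F\in\mathcal F_k$ we have $\rho_F\ge\delta^k1_F$. By (5.1), $\sigma(F)^{-1/p}\|\rho_F\|_{L^q}\gtrsim|F|^{1/r}$. Therefore
$$\mathfrak T_r\gtrsim M^{1/r}\approx J^{-1}2^{J(1/q-1)}\|T\|.\tag{5.4}$$

**Gluing.** For $i\ge1$, place a block with $J=2^i$ on $[i,i+1)$, and multiply its coefficients by a constant so that its norm equals $c_i$. The ratios in (5.3) and (5.4) are unchanged. The blocks have disjoint supports, so the resulting operator has norm $\|(c_i)\|_{\ell^r}$.

With $c_i=1$ the operator is unbounded, while (5.3) gives
$$\int\mathcal V_\gamma^{r/p'}d\omega\lesssim_\gamma\sum_i2^{-ir/p}<\infty\qquad\text{for every }\gamma\in(0,1).$$
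With $c_i=2^{-i}$ the operator is bounded, while (5.4) gives $\mathfrak T_r=\infty$. ∎

## References

Numbered statements in [HHL], [HV1] and [HV2] refer to the arXiv versions.

- [COV] C. Cascante, J. M. Ortega, I. E. Verbitsky, *On $L^p$–$L^q$ trace inequalities*, J. London Math. Soc. 74 (2006), 497–511.
- [FNW] M. L. Fisher, G. L. Nemhauser, L. A. Wolsey, *An analysis of approximations for maximizing submodular set functions II*, Math. Programming Stud. 8 (1978), 73–87.
- [HHL] T. S. Hänninen, T. P. Hytönen, K. Li, *Two-weight $L^p$-$L^q$ bounds for positive dyadic operators: unified approach to $p\le q$ and $p>q$*, Potential Anal. 45 (2016); arXiv:1412.2593.
- [HV1] T. S. Hänninen, I. E. Verbitsky, *Two-weight $L^p\to L^q$ bounds for positive dyadic operators in the case $0<q<1\le p<\infty$*, Indiana Univ. Math. J. 69 (2020); arXiv:1706.08657.
- [HV2] T. S. Hänninen, I. E. Verbitsky, *On two-weight norm inequalities for positive dyadic operators*, Potential Anal. 55 (2021); arXiv:1809.10800.
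- [H] T. P. Hytönen, *The $A_2$ theorem: remarks and complements*, Contemp. Math. 612 (2014), 91–106.
- [K] M. Křepela, *Boundedness of Hardy-type operators with a kernel: integral weighted conditions for the case $0<q<1\le p<\infty$*, Rev. Mat. Complut. 30 (2017); arXiv:1602.00820.
- [LSU] M. T. Lacey, E. T. Sawyer, I. Uriarte-Tuero, *Two weight inequalities for discrete positive operators*, arXiv:0911.3437.
- [NTV] F. Nazarov, S. Treil, A. Volberg, *The Bellman functions and two-weight inequalities for Haar multipliers*, J. Amer. Math. Soc. 12 (1999), 909–928.
- [S] E. T. Sawyer, *A characterization of a two-weight norm inequality for maximal operators*, Studia Math. 75 (1982), 1–11.
- [T1] H. Tanaka, *A characterization of two-weight trace inequalities for positive dyadic operators in the upper triangle case*, Potential Anal. 41 (2014), 487–499.
- [T2] H. Tanaka, *The $n$ linear embedding theorem*, Potential Anal. 44 (2016); arXiv:1501.02304.
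- [V] I. E. Verbitsky, *Weighted norm inequalities for maximal operators and Pisier's theorem on factorization through $L^{p\infty}$*, Integral Equations Operator Theory 15 (1992), 124–153.
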